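# Beyond Macaulay's bound: sharp growth of iterated sumsets in abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliahou and Mazumdar bounded $|(h+1)A|$ in terms of $|hA|$ using Macaulay's theorem. They showed that the bound is optimal in semigroups and asked how far it is from optimal in groups. We answer this question asymptotically. For fixed distinct $h,i\ge2$, we prove a stronger bound on $|iA|$ in terms of $|hA|$, valid in every abelian group. Sets of integers attain both of its main terms, and the order of its error term is sharp. We also determine exactly for which large values of $|hA|$ Macaulay's bound is attained in a group.

## 1. Introduction

Throughout, $A$ is a finite nonempty subset of an abelian group, $kA$ is its $k$-fold sumset, and $0A=\{0\}$. Put $S_k(n)=\binom{n+k-1}{k}$, with $S_k=0$ for $k<0$. Then $|kA|\le S_k(|A|)$, and $A$ is a *$B_k$-set* if equality holds. For $k\ge2$,
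$$S_k(n)-S_k(n-1)=S_{k-1}(n)=\frac{n+k-2}{k-1}\,S_{k-2}(n).\tag{1}$$

### Previous results

Write $m=\sum_{j=1}^h\binom{m_j}{j}$ with $m_h>\dots>m_1\ge0$, and set $m^{\langle h\rangle}=\sum_j\binom{m_j+1}{j+1}$. Improving the Plünnecke bound $|(h+1)A|\le|hA|^{(h+1)/h}$, Eliahou and Mazumdar [EM1] proved
$$|(h+1)A|\le |hA|^{\langle h\rangle}.\tag{2}$$
They later showed that (2) is optimal in abelian semigroups [EM2]. As Han and Zhong note [HZ], this does not establish optimality in $\mathbb Z$.

Hegde [He] reproved a condensed form of (2) for $h=2$ and obtained inverse and stability theorems. Rajagopal [Ra] and Shin [Sh] studied the possible values of $|hA|$ given $|A|$. To my knowledge, (2) has remained the best bound relating two sumset sizes of orders at least 2, even in $\mathbb Z$.

For a group $G$, let $\omega_G(h,i,m)$ be the maximum (if $i>h$) or minimum (if $i<h$) of $|iA|$ over $A\subseteq G$ with $|hA|=m$. Determining this function is the first problem posed in the concluding section of [EM1].

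### New results

Fix distinct integers $h,i\ge2$. Given $m\ge1$, let $N$ be the least positive integer with $S_h(N)\ge m$. Define rational numbers $q$ and $T$ by
$$m=S_h(N)-q\,S_{h-2}(N),\qquad T=S_i(N)-q\,S_{i-2}(N).$$
By (1), $0\le q<N$.

**Theorem 1.** *There are constants $C,c>0$, depending only on $h$ and $i$, with the following properties.*

*(a) In every abelian group, $|hA|=m$ implies*
$$|iA|\le T+Cq^{5/3}N^{i-3}\quad\text{if } i>h,$$
$$|iA|\ge T-Cq^{5/3}N^{i-3}\quad\text{if } i<h.$$

*(b) For every integer $m\ge C$ there is $A\subset\mathbb Z$ with $|hA|=m$ and*
$$|iA|\ge T+cq^{5/3}N^{i-3}-CN^{i-2}\quad\text{if } i>h,$$
$$|iA|\le T-cq^{5/3}N^{i-3}+CN^{i-2}\quad\text{if } i<h.$$

Thus $\omega_{\mathbb Z}(h,i,m)=T+O(N^{i-4/3})$, and the exponent $i-4/3$ cannot be lowered.

For example, suppose $|2A|=\binom{N+1}2-q$ with $0\le q<N$. Then (2) reads
$$|3A|\le\binom{N+2}3-qN+\binom q2.$$
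Theorem 1 replaces $\binom q2$ by $O(q^{5/3})$ and shows that $5/3$ is the correct exponent.

To compare the bounds in general, put $\lambda=(i-1)/(h-1)$ and write
$$m=S_h(N-1)+t\,S_{h-1}(N),\qquad |iA|=S_i(N-1)+\tau\,S_{i-1}(N),$$
so that $0<t\le1$. The map $x\mapsto x^{\langle k\rangle}$ is strictly increasing. For $0\le a\le N$ it sends $S_k(N-1)+S_{k-1}(a)$ to $S_{k+1}(N-1)+S_k(a)$. Bracket $m$ between two consecutive numbers of this form, for which $a=t^{1/(h-1)}N+O(1)$. For $i>h$, the bound obtained by iterating (2) is then
$$\tau\le t^\lambda+O(1/N).\tag{3}$$
By (1), Theorem 1(a) gives
$$\tau\le 1-\lambda(1-t)+O(N^{-1/3}).\tag{4}$$
Both inequalities are reversed for $i<h$. So in groups *the curve $t^\lambda$ is replaced by its tangent at $t=1$*. For each fixed $0<t<1$ the gain in $|iA|$ has order $N^{i-1}$, and by (b) it is asymptotically the largest possible gain.

There are two exact consequences.

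**Corollary 2.** *Let $i>h\ge2$. There is a constant $C$ such that, for all large $n$,*
$$|hA|\le S_h(n)+\Big(\frac{i-h}{i-1}-Cn^{-1/3}\Big)S_{h-1}(n+1)\quad\Longrightarrow\quad |iA|\le S_i(n).$$
*This fails in $\mathbb Z$ for large $n$ if $C$ is replaced by a sufficiently small positive constant.*

Inequality (2) gives this conclusion only when $|hA|\le S_h(n)$. A $B_i$-set of size $n$ attains $|iA|=S_i(n)$. Hence Corollary 2 determines $\max\{|iA|:|hA|\le m\}$ exactly for a set of integers $m$ of density $(i-h)/(i-1)$.

**Corollary 3.** *Let $h\ge2$ and let $m$ be sufficiently large. Equality holds in (2) for some subset $A$ of an abelian group with $|hA|=m$ if and only if $m=S_h(N)$ or $m=S_h(N)-S_{h-e}(N)$ with $2\le e\le h$.*

So (2) is attained for only $O(X^{1/h})$ of the integers $m\le X$.

The main ingredient concerns the *defects* of an $n$-element set:
$$D_k=D_k(A)=S_k(n)-|kA|,\qquad q_k=q_k(A)=\frac{D_k}{S_{k-2}(n)}\quad(k\ge2).$$

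**Theorem 4.** *For $2\le j<l$ there is a constant $C$ such that every $n$-element subset of an abelian group satisfies*
$$q_j-q_l\le \frac Cn\,\min(q_j,q_l)^{5/3}.$$

Implied constants depend only on the degrees involved. They are effective, but I have not computed them. In particular, the numerical conjecture on $|5A|=100$ in [EM1] is not settled here.

## 2. Proof of Theorem 4

We represent sums by lexicographically extreme monomials, a standard device (see [GMR, He]). Write $A=\{a_1,\dots,a_n\}$. For a monomial $u=\prod x_r^{u_r}$, put $\sigma(u)=\sum u_ra_r$. Two monomials are *equivalent* if they have the same degree and the same value of $\sigma$. A monomial is *ambiguous* if its class has another member. It is *standard* if it is lexicographically largest in its class, where $x_1>\dots>x_n$.

In degree $k$ there are $|kA|$ standard monomials, $D_k$ nonstandard ones, and at most $2D_k$ ambiguous ones. Multiples of nonstandard monomials are nonstandard.

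Give weight $u_r+1$ to each pair $(u,x_r)$ with $u$ nonstandard of degree $k$. The total weight is $(n+k)D_k$, and the pairs with a given product have total weight at most $k+1$. Hence $(n+k)D_k\le(k+1)D_{k+1}$. Also $q_k\le S_k(n)/S_{k-2}(n)\le n^2$. Therefore, for $k\ge2$,
$$D_j\ll q_kn^{j-2}\le\sqrt{q_k}\,n^{j-1}\quad(j\le k),\qquad q_j\ll q_k\quad(2\le j\le k).\tag{5}$$

The next two lemmas use cancellation, which is not available in a general semigroup.

**Lemma 5.** *Let $k\ge2$, and let $\Delta$ be a set of $K\ge1$ nonzero group elements. The number of monomials $u$ of degree $k-1$ with $\sigma(u)+d\in(k-1)A$ for some $d\in\Delta$ is $O\big((K+\sqrt{Kq_k})\,n^{k-2}\big)$.*

*Proof.* Let $Y_j$ be the set of monomials $u$ of degree $j$ with $\sigma(u)+d\in jA$ for some $d\in\Delta$. Then $Y_0=\emptyset$. For $1\le j\le k-1$, let $P_j$ be the set of standard members of $Y_j$ with no divisor in $Y_{j-1}$. Thus
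$$|Y_j|\le n|Y_{j-1}|+D_j+|P_j|.\tag{6}$$

For each $u\in P_j$, choose $d\in\Delta$ and a monomial $v$ of degree $j$ with $\sigma(u)+d=\sigma(v)$. The monomials $u,v$ are coprime, since cancelling a common variable would give a divisor of $u$ in $Y_{j-1}$. Choose a factorization $v=yz$ with $y$ a variable.

Partition $P_j$ according to the pair $(d,z)$. There are at most $Kn^{j-1}$ parts. Within a part, $y$ determines $\sigma(u)$, and hence determines the standard monomial $u$.

Let $u\ne u'$ lie in the same part, with associated variables $y\ne y'$. Then
$$\sigma(uy')=\sigma(yy'z)-d=\sigma(u'y).$$
Since $y$ does not divide $uy'$, we have $uy'\ne u'y$. So $uy'$ is ambiguous.

The pair $(u,y')$ determines $(u,u')$. Each ambiguous monomial therefore arises from at most $j+1$ ordered pairs $(u,u')$. By Cauchy–Schwarz and (5),
$$\frac{|P_j|^2}{Kn^{j-1}}-|P_j|\le2(j+1)D_{j+1}\ll q_kn^{j-1}.$$
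Hence $|P_j|\ll(K+\sqrt{Kq_k})n^{j-1}$. By (5), $D_j$ obeys the same bound. Induction using (6) finishes the proof. ∎

**Lemma 6.** *For each $k\ge2$, the elements of $A$ can be ordered so that every variable divides $O(q_k^{2/3}n^{k-2})$ nonstandard monomials of degree $k$.*

*Proof.* We may assume $q_k>0$. Let $b_r$ be the number of ambiguous monomials of degree $k$ divisible by $x_r$. Ambiguity does not depend on the ordering, so we may arrange that $b_1\ge\dots\ge b_n$. Since $\sum b_r\le2kD_k$, we have $b_r\ll q_kn^{k-2}/r$. This settles all $r\ge q_k^{1/3}$.

Now let $r<q_k^{1/3}$, so that $q_k>1$. Let $x_ru$ be nonstandard of degree $k$, and let $w$ be its standard equivalent. As $w$ is lexicographically larger, it is divisible by some $x_s$ with $s\le r$.

If $s=r$, cancelling $x_r$ shows that $u$ is nonstandard. By (5) there are $D_{k-1}\ll\sqrt{q_k}\,n^{k-2}$ such $u$.

If $s<r$, then $\sigma(u)+a_r-a_s\in(k-1)A$. Lemma 5, with $\Delta=\{a_r-a_s:s<r\}$, allows $O((r+\sqrt{rq_k})n^{k-2})$ such $u$.

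Both counts are $O(q_k^{2/3}n^{k-2})$. ∎

Next we show that a family of monomials spread out in this way has many multiples. The proof uses the classical method of raising and lowering operators (see [Pr]).

**Lemma 7.** *Let $J$ be a set of monomials of degree $k\ge2$ in $n$ variables, each variable dividing at most $\mu$ of them. Let $J^+$ be the set of their multiples of degree $k+1$. Then*
$$\frac{n+k-2}{k-1}\,|J|\le\big(1+O(\mu n^{1-k})\big)\,|J^+|.$$

*Proof.* Let $V_j$ be the space of real functions on monomials of degree $j$, with the usual inner product. Define $U:V_j\to V_{j+1}$, with adjoint $U^*$, by
$$(Uf)(w)=\sum_{r:\,x_r\mid w} w_r\,f(w/x_r),\qquad (U^*g)(u)=\sum_r(u_r+1)\,g(ux_r).$$
Set $U^*=0$ on $V_0$. In $(U^*U-UU^*)f(u)$, the terms involving two different variables cancel. The remaining coefficient is $\sum_r\big((u_r+1)^2-u_r^2\big)$. Hence
$$U^*U=UU^*+(n+2j)I\quad\text{on }V_j.\tag{7}$$
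In particular, $\|Uf\|^2\ge n\|f\|^2$.

By (7), $U$ sends a $\theta$-eigenvector of $U^*U$ in $V_{j-1}$ to a $(\theta+n+2j)$-eigenvector in $V_j$. On $H_j=V_j\cap\ker U^*=(UV_{j-1})^\perp$, the eigenvalue is $n+2j$. By induction, $V_k$ is the orthogonal sum of the eigenspaces $U^{k-j}H_j$ for $0\le j\le k$, with eigenvalues
$$\theta_j=\sum_{s=j}^k(n+2s).$$
These decrease with $j$. We have $\theta_2=(k-1)(n+k+2)$ and $\theta_0-\theta_2=2n+2$.

Let $f$ be the indicator function of $J$. Let $g$ be its orthogonal projection onto $U^{k-1}V_1$, the sum of the eigenspaces with $j=0,1$. Then
$$\|Uf\|^2\le\theta_2|J|+(2n+2)\|g\|^2.\tag{8}$$

Put $\ell_r(u)=u_r$. The operator $U$ sends $\ell_r\in V_j$ to $j\ell_r\in V_{j+1}$. So $g=\sum c_r\ell_r$ for some real $c_r$. Repeated use of the bound $\|Uf'\|^2\ge n\|f'\|^2$ gives
$$\|g\|^2\ge \frac{n^{k-1}}{(k-1)!^2}\sum_r c_r^2.$$
We also have $\|g\|^2=\sum c_r\langle f,\ell_r\rangle$, where $0\le\langle f,\ell_r\rangle\le k\mu$ and $\sum_r\langle f,\ell_r\rangle=k|J|$. By Cauchy–Schwarz,
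$$\|g\|^2\ll n^{1-k}\sum_r\langle f,\ell_r\rangle^2\ll\mu n^{1-k}|J|.$$
Thus (8) gives $\|Uf\|^2\le\theta_2|J|\big(1+O(\mu n^{1-k})\big)$.

The function $Uf$ is supported on $J^+$ and has sum $(n+k)|J|$. Hence $(n+k)^2|J|^2\le|J^+|\,\|Uf\|^2$. The lemma follows because $(n+k)^2\ge(n+k-2)(n+k+2)$. ∎

*Proof of Theorem 4.* Apply Lemma 7 to the nonstandard monomials of degree $k$, using the ordering from Lemma 6. Since $|J^+|\le D_{k+1}$, identity (1) gives
$$q_k\le q_{k+1}\big(1+O(q_k^{2/3}/n)\big).$$
For $j\le k<l$, both $q_k$ and $q_{k+1}$ are $O(q_l)$ by (5). Summing over $k$ gives $q_j-q_l\le Cq_l^{5/3}/n$. This proves the theorem if $q_l\le q_j$. Otherwise its left side is negative. ∎

## 3. Proof of Theorem 1(a)

Theorem 4 involves $|A|$, which may be much larger than $N$. We show that nearly extremal sets have at most $N$ elements.

Fix $2\le j<l$ and put $\gamma=\frac1{j-1}-\frac1{l-1}>0$. For a positive integer $N$ and $k\ge2$, define $p_k(A)$ by
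$$|kA|=S_k(N)-p_k(A)\,S_{k-2}(N).$$
Passing to a subset of $A$ cannot decrease $p_k$.

The following stability lemma is in the spirit of [Ke, EFKY, He]. We give a direct proof of the form we need.

**Lemma 8.** *If $N$ is large, $p_j(A)\ge0$ and $p_l(A)\le N$, then some $B\subseteq A$ satisfies $|B|\le N+O(1)$ and $|lB|\ge|lA|-O(N^{l-1})$.*

*Proof.* The Loomis–Whitney inequality [LW] states that a finite set $Z$ of $k$-tuples satisfies $|Z|^{k-1}\le\prod_{s=1}^k|\pi_sZ|$, where $\pi_s$ deletes the $s$th coordinate. So in a family of tuples closed under deleting coordinates, the $k$th root of the number of $k$-tuples is nonincreasing for $k\ge1$.

Let $Z_k$ be the set of tuples $(r_1,\dots,r_k)$ for which $x_{r_1}\cdots x_{r_k}$ is standard. Put $\nu=N+j$. Then $|Z_j|\le j!\,S_j(N)\le\nu^j$, and therefore $|Z_k|\le\nu^k$ for all $k\ge j$.

At most $(l-1)|Z_{l-1}|$ standard monomials of degree $l$ have a repeated variable. Since $p_l(A)\le N$, it follows that
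$$|Z_l|\ge l!\,|lA|-O(\nu^{l-1})\ge\nu^l-O(\nu^{l-1}).$$

Let $z_k(r)$ count the tuples in $Z_k$ that begin with $r$. Put $y_r=z_l(r)/\nu^{l-1}$. As $z_l(r)\le|Z_{l-1}|$, we have
$$0\le y_r\le1,\qquad \nu-O(1)\le\sum_r y_r\le\nu.$$
Apply Loomis–Whitney to the tails of the tuples beginning with $r$. This gives $z_l(r)^\alpha\le z_j(r)$, where $\alpha=(j-1)/(l-1)\in(0,1)$. Hence $\sum y_r^\alpha\le|Z_j|/\nu^{j-1}\le\nu$.

Convexity of $y^{\alpha-1}$ gives $y^\alpha-y\ge(1-\alpha)y(1-y)$ on $[0,1]$. Therefore $\sum y_r(1-y_r)=O(1)$. With $B=\{a_r:y_r\ge1/2\}$, we obtain
$$\sum_{a_r\in B}(1-y_r)+\sum_{a_r\notin B}y_r=O(1).$$
The first sum shows that $|B|\le\nu+O(1)$. The second shows that only $O(\nu^{l-1})$ standard monomials of degree $l$ involve an element outside $B$. ∎

**Proposition 9.** *Let $N$ be sufficiently large. If $p_j(A)\ge0$, $p_l(A)\le N$ and $p_l(A)\le p_j(A)+\gamma N/2$, then $|A|\le N$.*

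*Proof.* By Lemma 8 there are constants $\beta,s_0$, depending only on $j,l$, and a set $B\subseteq A$ with $|B|\le N+s_0$ and $p_l(B)\le\beta N$. Enlarge $s_0$ so that it is a positive integer with $\gamma s_0>\beta$.

Suppose $|A|>N$. Put $s=\min(|A|-N,s_0)$, and choose $A'$ with $B\subseteq A'\subseteq A$ and $|A'|=N+s$. By definition,
$$q_k(A')\,S_{k-2}(N+s)=S_k(N+s)-S_k(N)+p_k(A')\,S_{k-2}(N).\tag{9}$$
Since $p_l(A')\le\beta N$, this gives $q_l(A')=O(N)$. Then $q_j(A')=O(N)$ by (5). Dividing (9) by $S_{k-2}(N)$ now yields
$$p_k(A')=q_k(A')-\frac{sN}{k-1}+O(1)\qquad(k=j,l).$$
By Theorem 4,
$$p_l(A')-p_j(A')\ge\gamma sN-O(N^{2/3}).$$

If $s=s_0$, this contradicts $p_l(A')\le\beta N$ and $p_j(A')\ge0$. If $s<s_0$, then $A'=A$, and it contradicts the third hypothesis. ∎

*Proof of Theorem 1(a).* Take $j=\min(h,i)$ and $l=\max(h,i)$. We have $p_h(A)=q$ and
$$|iA|-T=\big(p_h(A)-p_i(A)\big)\,S_{i-2}(N).\tag{10}$$
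It therefore suffices to prove $p_j(A)-p_l(A)\le Cq^{5/3}/N$.

We may assume $p_l(A)<p_j(A)$. One of these two numbers is $q\in[0,N)$, so $p_j(A)\ge0$ and $p_l(A)\le N$. For large $N$, Proposition 9 gives $|A|\le N$, and the minimality of $N$ gives $|A|\ge N$. Thus $p_k(A)=q_k(A)$ for all $k\ge2$, and Theorem 4 applies.

Finitely many values of $m$ remain. If $q=0$, the claim follows by iterating (2). If $q>0$, it follows by enlarging $C$, since $|A|\le m$. ∎

## 4. Proof of Theorem 1(b)

It suffices to construct $A$ in some $\mathbb Z^d$. Indeed, a suitable homomorphism $\mathbb Z^d\to\mathbb Z$ is injective on $hA$ and on $iA$.

The *join* of $X\subset\mathbb Z^d$ and $Y\subset\mathbb Z^{d'}$ is
$$X*Y=\{(x,0,1):x\in X\}\cup\{(0,y,0):y\in Y\}.$$
It satisfies $|k(X*Y)|=\sum_{a=0}^k|aX|\,|(k-a)Y|$. Combining sets in this way to prescribe sumset sizes is also the approach of [Ra]. Define
$$\Phi_X(z)=\sum_a\varphi_a(X)z^a=(1-z)^{|X|}\sum_{k\ge0}|kX|z^k=1-(1-z)^{|X|}\sum_{k\ge2}D_k(X)z^k.\tag{11}$$
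Then $\Phi_{X*Y}=\Phi_X\Phi_Y$, and a single point has $\Phi=1$. Moreover,
$$\varphi_1=0,\qquad\varphi_2=-D_2,\qquad\varphi_3=|X|D_2-D_3,\qquad\varphi_a=O(|X|^a).$$
If $|X|\le N$, let $X^{[N]}$ be obtained by joining $N-|X|$ single points to $X$, one at a time. Then
$$|kX^{[N]}|=\sum_{a=0}^k\varphi_a(X)\,S_{k-a}(N).\tag{12}$$

Our first building block produces the exponent $5/3$.

**Lemma 10.** *For every large integer $M$ there is a lattice set $\Gamma_M$ of size $O(M^2)$ with $\varphi_3(\Gamma_M)\ge M^5$ and $\varphi_a(\Gamma_M)=O(M^{2a-1})$ for each $a\ge2$.*

*Proof.* Let $L=500M$. Let $d_1,\dots,d_{M^2}$ take each value in $\{1,\dots,M\}$ exactly $M$ times. In the lattice with basis $e_0,\dots,e_{M^2}$, let $\Gamma_M$ be the union of the blocks
$$W_0=\{0,e_0,\dots,(L-1)e_0\},\qquad W_r=\{e_r,\ e_r+d_re_0\}\quad(1\le r\le M^2).$$
A $k$-fold sum determines how many of its summands come from each block. So $D_k$ is a sum of nonnegative contributions, one for each multiset of $k$ blocks.

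Distinct blocks $W_{r_1},\dots,W_{r_k}$ with nonzero indices contribute at most $2^k$. They contribute nothing unless $\sum\epsilon_sd_{r_s}=0$ for some nonzero $\epsilon\in\{0,\pm1\}^k$. For each $\epsilon$, at most $M^{2k-1}$ index tuples satisfy this equation. These contributions therefore total at most $6^kM^{2k-1}$.

Only $O(M^{2k-1})$ monomials of degree $k$ involve $W_0$ or repeat a block. Hence $D_k=O(M^{2k-1})$, and (11) gives the upper bounds on $\varphi_a$.

The pair $W_0,W_r$ has $2L$ monomials and $L+d_r$ sums. Thus $D_2\ge499M^3$.

A triple $W_0,W_r,W_s$ with $0<r<s$ has $4L$ monomials and at least $L$ sums. These triples contribute at most $3L\binom{M^2}2\le750M^5$ to $D_3$. Triples that repeat a block contribute $O(M^4)$. So $D_3\le(750+216)M^5+O(M^4)$. Since $|\Gamma_M|\ge2M^2$,
$$\varphi_3\ge(998-966)M^5-O(M^4)\ge M^5.\qquad∎$$

The second building block lets us reach $m$ exactly.

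**Lemma 11.** *For integers $e\ge2$ and $b\ge0$ there is a lattice set $E_{e,b}$ of size $O(1+b^{1/e})$ with*
$$\Phi_{E_{e,b}}(z)=1-bz^e+\sum_{a>e}O(b^{a/e})\,z^a.$$

*Proof.* For $b=0$, take a point.

For a prime $p$ and $g\ge2$, Bose and Chowla [BC] construct a $B_g$-set of $p$ integers in $[1,p^g]$. For $g=1$ this is trivial. By Bertrand's postulate, for each $s$ there is an $s$-element $B_{e-1}$-set in $[1,(2s)^{e-1}]$. It has $D_e=s^e/e!+O(s^{e-1})$. Also, $\{0,1,e\}$ is a $B_{e-1}$-set with $D_e=1$.

Hence there is $\eta=\eta(e)>0$ such that every $b\ge1$ admits a $B_{e-1}$-set $X$ with $|X|\ll b^{1/e}$ and $\eta b\le D_e(X)\le b$. Replace $b$ by $b-D_e(X)$, repeat until nothing remains, and join the chosen sets. The remainders decrease geometrically, so the total size is $O(b^{1/e})$.

Each factor has $\Phi_X\equiv1-D_e(X)z^e\pmod{z^{e+1}}$. This gives the terms through $z^e$. The remaining bounds follow from the bound on the size. ∎

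*Proof of Theorem 1(b).* Let $N$ be large, write $S_k=S_k(N)$, and put $Q=1+q\le2N$.

**Step 1: the main block.** Choose $C_0\ge1$ with $D_2(\Gamma_M)\le C_0M^3$ for all large $M$, and set $M=\lfloor(q/(2C_0))^{1/3}\rfloor$. Let $\Gamma=\Gamma_M$ if $M$ is large enough for Lemma 10, and let $\Gamma$ be a point otherwise. Put $b_0=D_2(\Gamma)$ and $\kappa=\varphi_3(\Gamma)$. For some constant $c_1>0$,
$$0\le b_0\le q/2,\qquad c_1q^{5/3}-O(1)\le\kappa,\qquad\kappa=O(q^{5/3}).$$

For integers $0\le b\le2Q$, put $X_b=\Gamma*E_{2,b}$. This set has $O(N^{2/3})$ elements, and
$$\varphi_2(X_b)=-(b_0+b),\qquad \varphi_3(X_b)=\kappa+O(Q^{3/2}).$$
For $a\ge4$ we have $\varphi_a(X_b)=O(Q^{(2a-1)/3})=O(Q^{4/3}N^{a-3})$. By (12), the numbers $F_k(b)=|kX_b^{[N]}|$ satisfy
$$F_k(b)=S_k-(b_0+b)S_{k-2}+\kappa S_{k-3}+O(Q^{3/2}N^{k-3}).\tag{13}$$

**Step 2: approximating $m$.** By (13),
$$F_h(b)-m=(q-b_0-b)S_{h-2}+O(QN^{h-7/3}).$$
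This is negative at $b=\lfloor2Q\rfloor$. It is nonnegative at $b=0$: either $\Gamma$ is a point and $F_h(0)=S_h$, or $q\ge1$ and $q-b_0\ge Q/4$.

Choose $b$ with $F_h(b)\ge m>F_h(b+1)$. Put $\rho=F_h(b)-m$ and $R=N+Q^{3/2}$. By (13),
$$0\le\rho<F_h(b)-F_h(b+1)\ll RN^{h-3}\ll N^{h-3/2}.$$

**Step 3: exact correction.** The set $X_b*E_{h,\rho}$ has $o(N)$ elements, so we may define $A=(X_b*E_{h,\rho})^{[N]}$. Then
$$|kA|=\sum_{a=0}^k\varphi_a(E_{h,\rho})\,F_{k-a}(b).$$
In particular, $|hA|=F_h(b)-\rho=m$. Since $\rho^{1/h}\ll N$, we also have $|kA|=F_k(b)+O(\rho N^{k-h})$ for $k\in\{h,i\}$.

Now $S_{k-3}/S_{k-2}=(k-2)/N+O(N^{-2})$, so (13) gives
$$p_k(A)=b_0+b-\frac{(k-2)\kappa}{N}+O(R/N)\qquad(k=h,i).$$
By (10),
$$|iA|-T=\big((i-h)\kappa+O(N+Q^{3/2})\big)\,\frac{S_{i-2}}{N}.$$
For every $\delta>0$ we have $Q^{3/2}\le\delta q^{5/3}+O_\delta(1)$. The lower bound on $\kappa$ now proves both cases of (b). ∎

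## 5. Proofs of the corollaries

*Proof of Corollary 2.* If $|hA|\le S_h(n)$, use (2). Otherwise $N=n+1$ and $t\le1-1/\lambda-Cn^{-1/3}$. For large $C$, (4) gives $\tau\le0$, that is, $|iA|\le S_i(n)$.

For sharpness, take $m$ with $t=1-1/\lambda-c'n^{-1/3}-O(1/n)$, rounding $m$ down. Then $q$ has order $N$. Theorem 1(b) supplies a set with $\tau\ge1-\lambda(1-t)+c''N^{-1/3}$ for a constant $c''>0$. This is positive if $c'$ is small enough. ∎

*Proof of Corollary 3.* A $B_{h+1}$-set of size $N$ attains (2) with $m=S_h(N)$. For $2\le e\le h$, the set $\{0,1,e\}$ has $\Phi=1-z^e$. So $A=\{0,1,e\}^{[N]}$ has
$$|kA|=S_k(N)-S_{k-e}(N)=\sum_{a=0}^{e-1}\binom{N-2+k-a}{k-a}\qquad(k\ge h).$$
The last sum is a binomial representation, so $A$ attains (2).

Conversely, suppose $A$ attains (2) and $m$ is large. Take $i=h+1$. The computation leading to (3) gives $\tau\ge0$ and
$$\tau=t^\lambda+O(1/N)\ge1-\lambda(1-t)-O(1/N).$$
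By (1), these imply $p_{h+1}(A)\le N$ and $p_{h+1}(A)\le q+O(1)$. Proposition 9 and the minimality of $N$ give $|A|=N$.

Let $P=\mathbb C[x_1,\dots,x_N]$. Let $I$ be the ideal generated by the differences of equivalent monomials of degree $h$, so that $\dim(P/I)_h=m$. If $I=0$, then $m=S_h(N)$. Assume $I\ne0$.

We have $\dim(P/I)_{h+1}\ge|(h+1)A|=m^{\langle h\rangle}$, and Macaulay's theorem [Ma] gives the reverse inequality. Gotzmann's persistence theorem [Go] states that, for an ideal generated in degrees at most $h$, this equality forces
$$\dim(P/I)_{k+1}=\big(\dim(P/I)_k\big)^{\langle k\rangle}\quad\text{for all }k\ge h.$$
Since $m>S_h(N-1)$, we get $\dim(P/I)_k\ge S_k(N-1)$ for all $k\ge h$. So $I$ has height one and lies in $(f)$ for some irreducible polynomial $f$.

Write a nonzero generator of $I$ as $w(u-v)$, with $u,v$ coprime monomials. By cancellation, $u$ and $v$ are equivalent, so $w$ may be replaced by any monomial of the same degree. Taking powers of two different variables shows that $f$ divides $u-v$. In particular, $f$ is not a scalar multiple of a variable, so it defines a hypersurface in $(\mathbb C^*)^N$.

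Two equations $u/v=1$ with linearly independent exponent vectors define a subset of codimension two in this torus. Hence the exponent vectors of all the ratios $u/v$ lie on one line.

The integer vectors $\xi$ on this line with $\sum\xi_ra_r=0$ form a cyclic group. A generator corresponds to a difference $u_0-v_0$ of coprime equivalent monomials, which divides every $u-v$. Its degree $e$ satisfies $2\le e\le h$. Thus $I_h=(u_0-v_0)P_{h-e}$, and $m=S_h(N)-S_{h-e}(N)$. ∎
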